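\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, a4wide}

\title{Green currents with almost no Fatou disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\pu}{{\mathbb{P}^1}}
\newcommand{\pd}{{\mathbb{P}^2}}
\newcommand{\e}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\begin{abstract}
Dujardin showed that the Green current of an endomorphism of $\mathbb{CP}^2$ of degree at least 3 may fail to be laminar in some open set disjoint from the small Julia set $J_2$. We show that the failure can be total, in every degree $d\geq 2$: there are endomorphisms for which $J_1\setminus J_2$ is dense in the Julia set $J_1$, while almost no point of $J_1$ lies on a Fatou disk, or on any holomorphic disk contained in $J_1$. We also solve the laminarity problem for all endomorphisms preserving a pencil of lines, by a necessary and sufficient condition on the critical orbits.
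\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Consider a holomorphic endomorphism $f$ of $\pd$ of degree $d\geq 2$, with Green current $T$ and trace measure $\sigma_T=T\wedge\omega$, where $\omega$ is the Fubini--Study form of mass 1. It has two Julia sets, $J_1=\supp(T)$ and $J_2=\supp(T\wedge T)$. By a {\em disk} we mean a non-constant holomorphic map $\phi:\dd\to\pd$, or its image. It is a {\em Fatou disk} if $(f^n\circ \phi)_{n\geq 0}$ is a normal family.

Forn\ae ss and Sibony \cite{fs} asked whether $J_1\setminus J_2$ is filled with Fatou disks. The question has two measure-theoretic forms. One says that $T$ is {\em quasi-laminar} in an open set if $\sigma_T$-a.e.\ point of this set lies on a Fatou disk, and {\em laminar} if it is an integral of currents of integration over embedded disks without isolated intersections \cite{bls}.

Laminarity holds in the basin of infinity of regular polynomial maps (Bedford and Jonsson \cite{bj}), and outside $J_2$ for post-critically finite maps (De Th\'elin \cite{dt1, dt2}, see also Ji \cite{ji}). Daurat \cite{daurat} obtained laminarity results in the presence of saddle measures. For arbitrary $f$, Dujardin \cite{fatou} proved that $\sigma_T$-a.e.\ point of $J_1\setminus J_2$ has a non-expanded tangent direction.

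To our knowledge the only counterexamples are those of Dujardin \cite{duj}. They are polynomial skew products $(p(z),q(z,w))$ of degree $d\geq 3$, where $p$ has a Siegel fixed point at $0$. They satisfy a condition (A), which requires a critical point of $q(0,\cdot)$ to land, non-persistently, on a repelling cycle in a hyperbolic continuum. The conclusion is that near the fiber $\set{z=0}$, every open set meeting $J_1$ contains a set of positive trace measure through which no Fatou disk passes. The existence of examples of degree 2 is conjectured in \cite{duj}.

This leaves open how large the set without Fatou disks can be, and what exactly causes non-laminarity. We answer the first question in every degree, and the second one for all maps preserving a pencil of lines.

\subsection{Setting and main results}
Our first result is global and holds almost everywhere.

\begin{thm}\label{thm:total}
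For every $d\geq 2$ there exists an endomorphism of $\pd$ of degree $d$ such that $J_1\setminus J_2$ is dense in $J_1$, and $\sigma_T$-almost every point of $\pd$ lies on no Fatou disk and on no disk contained in $J_1$.
\end{thm}

In particular $T$ is neither laminar nor quasi-laminar in any open set meeting $J_1$.

\medskip

We call $f$ {\em fibered} if it has the form
$$f[X:Y:w]=[P_1(X,Y):P_2(X,Y):q(X,Y,w)],\qquad q(0,0,w)=w^d.$$
Every endomorphism preserving a pencil of lines, in particular every regular polynomial skew product, is conjugate to such a map. Put $o=[0:0:1]$, $E=\pd\setminus\set{o}$ and $\pi[X:Y:w]=[X:Y]$. Then $\pi\circ f=p\circ\pi$, where $p=[P_1:P_2]$. We denote by $J_p$, $F_p$ and $\nu$ the Julia set, the Fatou set and the equilibrium measure of $p$. The fibers $E_z=\pi^{-1}(z)\simeq\cc$ are called vertical.

The point $o$ is superattracting. Let $K$ be the complement of its basin, $K_z=K\cap E_z$, and let $J_z$ and $\Int K_z$ be the boundary and the interior of $K_z$ in $E_z$. If $G_p$ is the Green function of the homogeneous map $\tilde p=(P_1,P_2)$, we define a norm on the fibers and a relative Green function by
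$$\abs{[X:Y:w]}=\abs{w}e^{-G_p(X,Y)},\qquad g=\lim_{n\to\infty}d^{-n}\log^+\abs{f^n}.$$
The measure $\mu_z=dd^c(g|_{E_z})$ is the equilibrium measure of $K_z$, and its support is $J_z$.

Let $C=\set{\partial q/\partial w=0}$ and, counting multiplicities,
$$L(z)=\sum_{c\in C\cap E_z}g(c).$$
This function is continuous, non-negative, and subharmonic on $F_p$. Let $\Sigma\subset F_p$ be the support of $dd^cL$ in $F_p$. We define
$$B=\set{z\in F_p,\ \text{the orbit of $z$ accumulates at a point of $\Sigma$ lying in a rotation domain}}.$$
Thus $B$ consists of those invariant circles (and centers) of the Siegel disks and Herman rings which meet $\Sigma$, together with their iterated preimages. It is closed in $F_p$. Finally we put
$$V=\bigcup_{z\in J_p}\Int K_z\qquad\text{and}\qquad \sigma_h=\int_\pu\mu_z\,d\Leb(z),$$
where $\Leb$ is the spherical area.

\begin{thm}\label{thm:structure}
Let $f$ be any fibered endomorphism of degree $d\geq 2$, and $\mathcal L=V\cup\pi^{-1}(F_p\setminus B)$.
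\begin{itemize}
\item[(i)] The current $\one_{\mathcal L}T$ is laminar and made of Fatou disks.
\item[(ii)] $\sigma_T$-almost every point outside $\mathcal L$ lies on no Fatou disk.
\item[(iii)] Over $F_p$, the measures $\sigma_T$ and $\sigma_h$ are equivalent. Moreover $\one_VT=\int[\Int K_z]\,d\nu(z)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:iff}
For a fibered endomorphism, the following are equivalent: $T$ is laminar in $\pd\setminus J_2$; $T$ is quasi-laminar in $\pd\setminus J_2$; $B$ has zero area.
\end{cor}

\begin{cor}\label{cor:base}
Let $p$ be a rational map of degree $d\geq 2$. If $p$ has no rotation domain, then $T$ is laminar outside $J_2$ for every fibered endomorphism over $p$. Otherwise there are an annulus $N\subset F_p$ and a non-empty open set of polynomials $q$ for which $\sigma_T$-almost no point of $\pi^{-1}(N)$ lies on a Fatou disk.
\end{cor}

Applied to a quadratic polynomial with a Siegel fixed point, this gives the quadratic skew products conjectured in \cite{duj}, and even an open set of them over the given base.

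These results are proved in \S\ref{sec:proofs}. In \S\ref{sec:further} we come back to the maps of \cite{duj} and indicate what remains open.

\section{Proof of the main results}\label{sec:proofs}

We use the following standard facts (see \cite{jonsson, dupont-taflin, ds}). A lift $(X,Y)$ of $z$ with $G_p(X,Y)=0$, together with its images under $\tilde p$, makes $w$ an isometric coordinate on each $E_{p^n(z)}$. In these {\em normalized coordinates}, $f^n:E_z\to E_{p^n(z)}$ is a monic polynomial $q_z^n$, and $q_z=q_z^1$ has uniformly bounded coefficients. Over a disk in $F_p$ the lift can be chosen holomorphic. The function $g$ is locally H\"older, $g\circ f=d\cdot g$, $K=\set{g=0}$, and $g-\log^+\abs{\cdot}$ is bounded. The set $K_z$ has capacity 1, $\mu_z$ has no atoms and depends continuously on $z$, and $(q_z)^*\mu_{p(z)}=d\cdot\mu_z$. Since $g(z,w)=\int\log\abs{w-a}d\mu_z(a)$, we have
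\begin{equation}\label{eq:L}
\int\log\abs{q_z'}d\mu_z=\log d+L(z),\qquad \sum_{(q_z^n)'(c)=0}g(z,c)=\sum_{k<n}L(p^k(z)).
\end{equation}
Finally $J_1\subset K$, and
\begin{equation}\label{eq:T}
T=\pi^*\nu+dd^cg\ \text{ on } E,\qquad J_2=\overline{\bigcup\nolimits_{z\in J_p}J_z}.
\end{equation}

A Fatou disk meeting $K$ is contained in $K$, for otherwise its iterates would converge to $o$ on an open subset, hence everywhere. Projecting by $\pi$, we see that it is vertical or lies over $F_p$. Conversely, by Montel's theorem, a disk in $K$ which is vertical or lies over $F_p$ is a Fatou disk.

We also note that if a continuous function $u\geq 0$ vanishes at some but not all points of a circle, then $u$ is not harmonic in a neighborhood of this circle, by the minimum principle.

\subsection{Examples}
We first construct maps for which $B$ is large.

\begin{prop}\label{prop:open}
If $p$ has a rotation domain, there is an annulus which is contained in $B$ for a non-empty open set of $q$.
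\end{prop}

\begin{proof}
Let $k$ be the period of the domain. It is enough to find one $q$ and a $p^k$-invariant circle $\Gamma$ such that:
\begin{itemize}
\item[(a)] $\set{w=0}$ is invariant, and $\abs{(q_z^n)'(0)}<1$ on $\Gamma$ for some multiple $n$ of $k$;
\item[(b)] $q_{z_*}(w)=w^d$ for some $z_*\in\Gamma$;
\item[(c)] $L$ does not vanish identically on any neighborhood of $\Gamma$.
\end{itemize}
Indeed by (a), a thin tube $\set{\abs{x}\leq\delta}$ over a closed invariant annulus around $\Gamma$ is mapped by $f^n$ into $\set{\abs x<\delta}$. It therefore lies in $K$, also after a small perturbation of $q$. By (b), $L$ then vanishes on a fixed neighborhood $U$ of $z_*$ for all these perturbations. By (c), $L$ is positive at some point of an invariant circle meeting $U$. This persists for nearby circles and nearby $q$, so all these circles meet $\Sigma$.

If $d\geq 3$, take any $\Gamma$ and $q=w^{d-1}(w+t\ell)$, where $\ell(X,Y)$ is a non-zero linear form vanishing at some $z_*\in\Gamma$. Then (a) and (b) are clear. As $t\to\infty$ the norm is $O(\abs t)$ on $K$, whereas over a given $z\neq z_*$ the non-zero critical value is of order $\abs t^d$. This gives (c).

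\medskip

If $d=2$ there is no Herman ring \cite{shishikura}, so the domain is a Siegel disk. We identify it with a round disk on which $p^k$ is the multiplication by $\lambda$. Choose a holomorphic lift $s$ with $G_p\circ s=0$. After multiplying $s$ by a unimodular constant, $\tilde p^k\circ s=s\circ p^k$. Let $q=w(w+t\ell)$ with $\ell=\det(s(-\e),\cdot)$. As $\e\to0$, locally uniformly in $\zeta$,
$$\ell(s(\e\zeta))=\e\big(\kappa_0(1+\zeta)+o(1)\big),\qquad \ell(\tilde p^j(s(\e\zeta)))=\kappa_j+o(1)\quad(1\leq j<k),$$
with non-zero constants $\kappa_j$. Given $0<\abs b<1$, choose $t$ such that $\e t^k\kappa_0\cdots\kappa_{k-1}=b$, and put $u=Mw$, where $M=t^{k-1}\kappa_1\cdots\kappa_{k-1}$. The first iterate sends $w$ to $M^{-2}u(u+b(1+\zeta)+o(1))$, and the next $k-1$ iterates together multiply this by $M(1+o(1))$. So in the coordinates $(\zeta,u)$, $f^k$ converges locally uniformly to
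$$(\zeta,u)\longmapsto\big(\lambda\zeta,\ u(u+b(1+\zeta))\big).$$
Let $\Gamma=\set{\abs\zeta=1}$. Property (b) holds at $\zeta=-1$. The mean of $\log\abs{b(1+\zeta)}$ on $\Gamma$ is $\log\abs b<0$. By unique ergodicity (applied to a continuous majorant), (a) holds for the limit map, hence for small $\e$.

For the limit map, the orbit of the critical point over $\zeta=1$ is given by the polynomials $R_1(b)=-b^2$, $R_{n+1}=R_n(R_n+b(1+\lambda^n))$. By induction, for $n\geq 2$,
$$R_n(b)=b^{2^n}-2^{n-2}(1+\lambda)b^{2^n-1}+\cdots.$$
Since $\lambda\neq-1$, the Cauchy estimates show that $(R_n)$ is unbounded on $\dd$. We fix $0<\abs b<1$ such that $\abs{R_n(b)}>4$ for some $n$.

Now take $\e$ small, and let $u_n(\zeta)$ be the $u$-coordinate of the image under $f^{kn}$ of the point of $C$ over $\zeta$. Over $\Gamma$, $f^k$ maps $\set{\abs u=4}$ into $\set{\abs u>4}$. So the set
$$Z=\set{\zeta\in\Gamma,\ \forall n,\ \abs{u_n(\zeta)}\leq4}=\set{\zeta\in\Gamma,\ \forall n,\ \abs{u_n(\zeta)}<4}$$
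is closed, contains $-1$ and does not contain $1$. If (c) failed, $(u_n)$ would be bounded near $\Gamma$. It tends to $0$ near $-1$, so by Vitali's theorem it would tend to $0$ uniformly on $\Gamma$. Then $Z$ would be open in $\Gamma$, a contradiction.
\end{proof}

The maps of Theorem \ref{thm:total} are provided by the next proposition. The idea of making a critical value cross a connected family of graphs comes from \cite{duj}.

\begin{prop}\label{prop:existence}
For every $d\geq2$ there is a fibered endomorphism of degree $d$ such that:
\begin{itemize}
\item[(H1)] $F_p\neq\emptyset$ and $B=F_p$.
\item[(H2)] There are round disks $W_1\Subset W\subset\cc$ such that $W_1$ meets $J_p$, $K$ contains no holomorphic graph over $W_1$, and the number $N_n$ of inverse branches of $p^n$ on $W$ satisfies $\inf_n d^{-n}N_n>0$.
\end{itemize}
\end{prop}

\begin{proof}
{\em The base.} Let $p(z)=1+a/z^d$, with $\tilde p=(X^d+aY^d,X^d)$. The critical points are $0$ and $\infty=p(0)$, so there is a single critical orbit. For a parameter $t$ put
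$$S=1+t+\cdots+t^{d-1},\qquad z_1=\frac S{S-1},\qquad z_0=tz_1,\qquad a=\frac{z_0^d}{S-1}.$$
For all but finitely many $t$, $\set{z_0,z_1}\subset\cc^*$ is a 2-cycle with multiplier $d^2t^{d-1}/S^2$. Inverting this function locally, we get an analytic family $(p_\theta)_{\theta\in I}$, indexed by a real interval, in which the multiplier is $e^{2\pi i\theta}$.

When $\theta$ is rational the critical orbit converges to this cycle, so there is no other neutral cycle. For each $n$, outside a discrete set of $\theta$, the multipliers of the other cycles of period $n$ are locally analytic in $\theta$, and do not have modulus 1 at rational $\theta$. Hence outside a countable set $I_0\subset I$ there is no other neutral cycle.

If $\set{z_0,z_1}$ is a Siegel cycle, the critical orbit accumulates on the whole boundary of its Siegel disks. It thus lies in $J_p$, and there is no attracting or parabolic basin. The maps $1+a/z^d$ have no Herman rings \cite{bb}. So by Sullivan's theorem, if moreover $\theta\notin I_0$, then $F_p$ is the union of the iterated preimages of the Siegel disk $\Delta$ centered at $z_0$.

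We shrink $I$ around a Brjuno number and fix $\rho>0$ such that for all $\theta\in \overline I$, the closure of $W=D(z_0,3\rho)$ avoids $0$, $z_1$ and the critical values of $p^3$. Let $W_1=D(z_0,2\rho)$. The inverse branches of $p^n$ on $W$ have disjoint images, at most two of which contain a critical value of $p$. Therefore $N_{n+1}\geq d(N_n-2)$, whence $N_{n+1}-4\geq d(N_n-4)$. Since $N_3=d^3\geq8$, we get $\inf d^{-n}N_n>0$.

\medskip

{\em A real polynomial.} For $b>0$, the polynomial $Q(w)=b(w^d-w^{d^2})$ has a unique critical point $c_0$ in $(0,1)$, which is simple and independent of $b$. Let $b_1$ be the parameter for which $Q(c_0)=c_0$. The function $Q(w)/w$ is unimodal on $[0,1]$, vanishes at $0$, and has negative derivative at $c_0$. So for $b\geq b_1$ there is a fixed point $m\in(0,c_0)$, continuous in $b$, with $Q'(m)>1$ and $0<Q(w)<w$ on $(0,m)$. We have $Q^2(c_0)=c_0>m$ for $b=b_1$, and $Q^2(c_0)=0<m$ for $b=b_1/c_0$. We fix $b$ such that
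$$Q^2(c_0)=m.$$
Note that $[0,m)$ lies in the basin of the superattracting point $0$.

\medskip

{\em The map.} Let $q=w^d+(X-z_0Y)Y^{d-2}\big(\beta w+R(X-z_1Y)\big)$. In the chart $Y=1$,
$$f(z,w)=\left(1+\frac a{z^d},\ \frac{w^d+(z-z_0)(\beta w+R(z-z_1))}{z^d}\right).$$
On the fiber of $z_0$, $f^2$ is $w\mapsto\alpha w^{d^2}+\beta\alpha'w^d$, where $\alpha,\alpha'\neq0$ depend only on $\theta$. We choose $\beta=\beta(\theta)$ and a linear rescaling of $w$, both continuous in $\theta$, so that this polynomial becomes $Q$.

Let $R\to+\infty$; the following estimates are uniform in $\theta$. In normalized coordinates $q_z(w)=w^d+O(\abs w+R)$, so the norm is $O(R^{1/d})$ on $K$. Applying this to a point and to its image, we get in the above chart
\begin{equation}\label{eq:ramified}
w^d+R(z-z_0)(z-z_1)=O(R^{1/d})\qquad\text{for }(z,w)\in K,\ z\in W.
\end{equation}
If $R$ is large and the graph of a holomorphic function $\gamma$ on $W_1$ lies in $K$, then by Rouch\'e's theorem $\gamma^d$ has exactly one zero in $D(z_0,\rho)$, counted with multiplicity. This is impossible.

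The curve $C$ does not depend on $R$ and avoids $o$. By \eqref{eq:ramified}, for large $R$ all its points over $z_0+\rho$ are outside $K$. Every irreducible component of $C$ meets this fiber, so none is contained in $K$. Hence {\em no component of $C$ is preperiodic}, since its orbit would be a compact invariant subset of $E$. We fix such an $R$.

\medskip

{\em The rotation number.} We use a theorem of Avila, Buff and Ch\'eritat \cite[Theorem 3, \S1.6 and \S1.8]{abc}. Let $h_\theta(z)=e^{2\pi i\theta}z+O(z^2)$, $\theta\in I$, be holomorphic on $\dd$, Lipschitz in $\theta$, and non-linearizable for a dense set of $\theta$. Then there are irrational $\theta$ for which $h_\theta$ has a Siegel disk compactly contained in $\dd$. Its conformal radius can be prescribed to be any small enough number, so there are uncountably many such $\theta$.

This applies to $p_\theta^2$ on an arbitrarily small disk about $z_0$, since it is not linearizable for rational $\theta$. So we can choose $\theta\in I\setminus I_0$ such that $p$ has a Siegel disk $\Delta\Subset W_1$ at $z_0$ of arbitrarily small diameter. Then $W_1$ meets $J_p$, and (H2) holds. In the rescaled coordinate write $f^2(z,w)=(p^2(z),Q_z(w))$. We have $Q_{z_0}=Q$, and we may assume that $Q_z$ is as close to $Q$ as we wish, for {\em all} $z\in\Delta$.

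\medskip

{\em Verification of} (H1). It is enough to show that every invariant circle $\Gamma\subset\Delta$ lies in $B$. Fix a small $r>0$, depending only on $Q$. For $z\in\Delta$, a branch of $Q_z^{-1}$ is a uniform contraction of $\overline D(m,r)$ into itself. Therefore $\Phi\gamma(z)=Q_z^{-1}(\gamma(p^2(z)))$ is a contraction on the space of holomorphic maps $\gamma:\Delta\to\overline D(m,r)$. Its fixed point $\gamma_\infty$ has an $f^2$-invariant graph, and $\gamma_\infty(z_0)=m$. Put
$$\gamma_0\equiv m-r/2,\qquad\gamma_t=(1-t)\gamma_0+t\,\Phi\gamma_0\quad(0\leq t\leq1),\qquad\gamma_{t+1}=\Phi\gamma_t.$$
The path $(\gamma_t)_{t\in[0,\infty]}$ is continuous for the uniform norm. For $t\leq1$, $\gamma_t$ takes its values close to the segment $[m-r/2,Q^{-1}(m-r/2)]$, which is a compact subset of the basin of $0$. Such points have bounded orbits under any sequence of polynomials close enough to $Q$. Hence all the graphs $\gamma_t$ lie in $K$.

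Let $c(z)$ be the critical point of $Q_z$ near $c_0$, and $u(z)=g(z,c(z))$. The image of the graph of $c$ under $f^4$ is the graph of a function $v$ on $\Delta$, with $v(z_0)=m$ and $\abs{v-m}<r/2$. Thus $v-\gamma_0$ has no zero, while $v-\gamma_\infty$ vanishes at $z_0$. By the argument principle, $v-\gamma_t$ vanishes on $\Gamma$ for some $t\in[0,\infty]$. So $u$ has a zero on $\Gamma$.

Assume that $u\equiv0$ on $\Gamma$. By the maximum principle $u\equiv0$ inside $\Gamma$, so the images $v_n$ of the graph $v$ under $f^{2n}$ are uniformly bounded there. Now $v\not\equiv\gamma_\infty$, because the graph of $c$ lies in $C\cup f^{-1}(C)$ and no component of $C$ is preperiodic. The modulus of the first non-zero Taylor coefficient of $v_n-\gamma_\infty$ at $z_0$ is multiplied by $Q'(m)>1$ at each step. This contradicts the Cauchy estimates.

Hence $u$ is not harmonic near $\Gamma$. By \eqref{eq:L}, $L+L\circ p$ is the sum of the subharmonic function $u$ and of another subharmonic function. So $\Gamma$ or $p(\Gamma)$ meets $\Sigma$, and $\Gamma\subset B$.
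\end{proof}

\subsection{Proofs}
In Steps 1 to 3, $f$ is an arbitrary fibered endomorphism. We denote by $\mathcal D$ the set of points of $J_1$ lying on a Fatou disk.

\medskip

{\noindent\em Step 1: decomposition of the trace measure.}
Consider the Borel set
$$\mathcal E=\Big\{(z,w)\in K,\ \chi(z,w)\geq\log d\Big\},\quad\text{where }\ \chi(z,w)=\limsup_{n\to\infty}\frac1n\log\abs{(q_z^n)'(w)}.$$
We view a line avoiding $o$ as a holomorphic section $s:\pu\to E$. The following lemma is akin to the known bounds on Lyapunov exponents at typical bifurcation parameters \cite{gs, dgv}.

\begin{lem}\label{lem:balayage}
Let $s$ be a line avoiding $o$ and not contained in any $f^{-n}(C)$, $n\geq0$. Then
$$s^*T=\one_{s^{-1}(K)}\,\nu+\eta,$$
where $\eta$ is a positive measure carried by $s^{-1}(\mathcal E)$.
\end{lem}

\begin{proof}
Let $u=g\circ s$ and $\Omega=\set{u>0}$. The probability measure $s^*T=\nu+dd^cu$ has continuous potentials and is carried by $s^{-1}(K)=\pu\setminus\Omega$, so this set is not polar. On $\Omega$ we have $dd^cu=-\nu$, and $u$ tends to $0$ at $\partial\Omega$. By the Riesz decomposition theorem, $u=\int_\Omega G_\Omega(\cdot,y)\,d\nu(y)$, where $G_\Omega(\cdot,y)$ is the Green function of the component of $y$, extended by zero. If $\omega_y$ is the harmonic measure of this component, then $dd^cG_\Omega(\cdot,y)=\omega_y-\delta_y$. This yields the formula, with $\eta=\int_\Omega\omega_y\,d\nu(y)$. It remains to show that $\chi\circ s\geq\log d$ almost everywhere for harmonic measure.

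Let $G=G_p+g$ be the Green function of the homogeneous map $(P_1,P_2,q)$. Then
$$\psi=\log\abs{\partial q/\partial w}-(d-1)G$$
defines a continuous function $\pd\to[-\infty,\infty)$, which is psh outside $K$. It equals $\log\abs{q_z'}$ on $K$, and $\psi(o)=\log d$. The functions $\psi_n=\frac1n\sum_{k<n}\psi\circ f^k\circ s$ are upper semicontinuous on $\pu$, subharmonic on $\Omega$, and bounded above by $M=\max\psi$. On $\partial\Omega$ their upper limit is $\chi\circ s$. For $y\in\Omega$ outside a countable set, the orbit of $s(y)$ avoids $C$ and converges to $o$, so $\psi_n(y)\to\log d$. For such $y$, Fatou's lemma gives
\begin{equation}\label{eq:mean}
\int\chi\circ s\;d\omega_y\geq\limsup_{n\to\infty}\int\psi_n\,d\omega_y\geq\limsup_{n\to\infty}\psi_n(y)=\log d.
\end{equation}

Suppose that $\chi\circ s\leq\log d-\e$ on a compact set $A$ of positive harmonic measure in the boundary of some component of $\Omega$. It is classical that the supremum of the harmonic function $y\mapsto\omega_y(A)$ on this component is then equal to 1. The left hand side of \eqref{eq:mean} is at most $(\log d-\e)\omega_y(A)+M(1-\omega_y(A))$, so we get a contradiction when $\omega_y(A)$ is close to 1.
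\end{proof}

Put $\sigma_v=\one_K\,\pi^*\nu\wedge\omega=\int\omega|_{K_z}\,d\nu(z)$. We say that a current is vertical if locally it is a measure times $idz\wedge d\overline z$.

\begin{lem}\label{lem:trace}
We have $\sigma_T=\sigma_v+\sigma'$, where $\sigma'\geq0$ is absolutely continuous with respect to $\sigma_h$. Furthermore $\sigma_v(\mathcal E)=0$, and assertion {\rm(iii)} of Theorem \ref{thm:structure} holds.
\end{lem}

\begin{proof}
By Crofton's formula, $\omega$ is the average of the currents of integration over lines. Averaging Lemma \ref{lem:balayage} we get $\sigma_T=\sigma_v+\sigma'$, with $\sigma'\geq0$ carried by $\mathcal E$.

By slicing, $\sigma_h=T\wedge\pi^*\Leb$. So if $A$ is a Borel set with $\sigma_h(A)=0$, the positive current $\one_AT$ is vertical. We now use a mass estimate in the spirit of \cite{fatou}. The Fubini--Study metric on the fibers is comparable to our norm on $K$, hence
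$$\int_A\abs{(q_z^n)'}^2d\sigma_T\lesssim\int_A T\wedge(f^n)^*\omega\leq d^n.$$
By the Borel--Cantelli lemma, $\chi\leq\frac12\log d$ at $\sigma_T$-a.e.\ point of $A$. Thus $\sigma'(A)\leq\sigma_T(A\cap\mathcal E)=0$.

Likewise the integral of $\abs{(q_z^n)'}^2$ over $K_z$ with respect to area is $d^n$ times the area of $K_{p^n(z)}$. So $\mathcal E$ has zero area in each fiber, and $\sigma_v(\mathcal E)=0$.

Over $F_p$ we have $\sigma_v=0$, and clearly $\sigma_h\ll\sigma_T$, so $\sigma_T$ and $\sigma_h$ are equivalent there. Finally $\sigma_h(V)=0$, so $\one_VT$ is a vertical current with trace measure $\one_V\sigma_v$. It is therefore equal to $\int[\Int K_z]\,d\nu(z)$.
\end{proof}

\medskip

{\noindent\em Step 2: absence of Fatou disks over $B$.}
The next lemma uses the argument behind Yamaguchi's theorem on the subharmonicity of logarithmic capacity \cite{yamaguchi}. The measure on graphs which appears in it is analogous to the equilibrium webs of \cite{bbd}. A {\em lift} of $\tau:\dd\to F_p$ is a holomorphic map $\phi:\dd\to K$ with $\pi\circ\phi=\tau$, and its {\em center} is $\phi(0)$.

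\begin{lem}\label{lem:capacity}
Let $\tau:\dd\to F_p$ be holomorphic and non-constant. If every point of $J_{\tau(0)}$ is the center of a lift of $\tau$, then $\tau(0)\notin\Sigma$.
\end{lem}

\begin{proof}
We use normalized coordinates depending holomorphically on $t\in\dd$, and write $q_t$ for $q_{\tau(t)}$. The lifts centered on $J_{\tau(0)}$ form a compact set $\mathcal G$ of uniformly bounded holomorphic functions. The evaluation at $0$ maps $\mathcal G$ onto $J_{\tau(0)}$, so $\mu_{\tau(0)}$ is the image of some probability measure $\mathcal M$ on $\mathcal G$. The function
$$I(t)=\iint\log\abs{\gamma_1(t)-\gamma_2(t)}\,d\mathcal M(\gamma_1)\,d\mathcal M(\gamma_2)$$
is subharmonic. Since $K_{\tau(t)}$ has capacity 1, we have $I\leq0$ and $I(0)=0$. So $I\equiv0$. By uniqueness of the equilibrium measure, for every $t$ the image of $\mathcal M$ under evaluation at $t$ is $\mu_{\tau(t)}$.

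As $(q_t)_*\mu_{\tau(t)}=\mu_{p(\tau(t))}$, we also have
$$\iint\log\abs{q_t(\gamma_1(t))-q_t(\gamma_2(t))}\,d\mathcal M(\gamma_1)\,d\mathcal M(\gamma_2)\equiv0.$$
Taking the Laplacian, we see that $q_t(\gamma_1(t))-q_t(\gamma_2(t))$ has no zero for almost every pair. The same is then true of the divided difference $(q_t(\gamma_1)-q_t(\gamma_2))/(\gamma_1-\gamma_2)$, which is a polynomial in $\gamma_1(t),\gamma_2(t)$ with holomorphic coefficients. Such pairs are dense in $\supp(\mathcal M)^2$. Letting them tend to $(\gamma,\gamma)$ and using the Hurwitz theorem, we find that for every $\gamma\in\supp(\mathcal M)$, the function $q_t'(\gamma(t))$ has no zero or vanishes identically. The second case has measure zero because $\mu_{\tau(0)}$ has no atoms. By \eqref{eq:L},
$$\log d+L(\tau(t))=\int\log\abs{q_t'(\gamma(t))}\,d\mathcal M(\gamma)$$
is thus harmonic. So $L$ is harmonic in a punctured neighborhood of $\tau(0)$, hence near $\tau(0)$ by continuity.
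\end{proof}

\begin{lem}\label{lem:nodisk}
For every $z\in B$ we have $\mu_z(\mathcal D)=0$.
\end{lem}

\begin{proof}
As in \cite{duj}, we spread the disks by using fiberwise mixing \cite{jonsson2}, whose proof we recall. Write $z_n=p^n(z)$ and $\Lambda_n\varphi(a)=d^{-n}\sum_{q_z^n(w)=a}\varphi(w)$. For a test function $\varphi$ on $E_z$,
$$\Lambda_n\varphi(a)-\int\varphi\,d\mu_z=d^{-n}\int\Big(\log\abs{q_z^n(w)-a}-g(z_n,q_z^n(w))\Big)\,dd^c\varphi(w).$$
As a function of $a\in K_{z_n}$, the integrand is uniformly bounded from above and has zero $\mu_{z_n}$-mean, so it is bounded in $L^1(\mu_{z_n})$. Hence $\Vert\Lambda_n\varphi-\int\varphi\,d\mu_z\Vert_{L^1(\mu_{z_n})}\to0$. Since $\Lambda_n:L^1(\mu_z)\to L^1(\mu_{z_n})$ has norm 1, this extends to all $\varphi\in L^1(\mu_z)$. Now $\Lambda_n\one_A$ vanishes outside $f^n(A)$, so for compact $A\subset J_z$,
\begin{equation}\label{eq:exact}
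\mu_z(A)>0\quad\Longrightarrow\quad\mu_{z_n}(f^n(A))\to1.
\end{equation}

A Fatou disk through $x\in J_z$ lies in $K$, and it is not vertical since $x\notin\Int K_z$. Fix a local coordinate centered at $z$. After reparameterization, $x$ is the center of a lift of $t\mapsto t^k/j$ for some integers $k,j\geq1$. So if $\mu_z(\mathcal D)>0$, then for one of these maps, say $\tau$, the compact set $A\subset J_z$ of centers of lifts has positive measure.

Choose $n_i\to\infty$ such that $z_{n_i}$ converges to a point $z_\infty\in\Sigma$ in a rotation domain. We may assume that $p^{n_i}\circ\tau$ converges to some $\tau_\infty$, which is non-constant and takes its values in this domain. By \eqref{eq:exact} and the convergence $\mu_{z_{n_i}}\to\mu_{z_\infty}$, every point of $J_{z_\infty}$ is a limit of points of $f^{n_i}(A)$. These are centers of lifts of $p^{n_i}\circ\tau$. By Montel's theorem, every point of $J_{z_\infty}$ is the center of a lift of $\tau_\infty$, which contradicts Lemma \ref{lem:capacity}.
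\end{proof}

\medskip

{\noindent\em Step 3: laminarity away from $B$ and proof of Theorem \ref{thm:structure}.}
We rely on De Th\'elin's criterion \cite{dt1}: if $Z_n$ are smooth curves in a ball of $\cc^2$ with $\mathrm{genus}(Z_n)=O(\mathrm{Area}(Z_n))$, then any limit of $[Z_n]/\mathrm{Area}(Z_n)$ is laminar.

\begin{lem}\label{lem:laminar}
$T$ is laminar in $\pi^{-1}(F_p\setminus B)$.
\end{lem}

\begin{proof}
Let $y\in F_p\setminus B$. We claim that $\sum_ndd^c(L\circ p^n)$ has finite mass on a small disk $U$ about $y$. By Sullivan's theorem there are three cases.
\begin{itemize}
\item[-] If $y$ is attracted by an attracting cycle, then $\sum_n(L\circ p^n-L(p^n(y)))$ converges uniformly near $y$, because $L$ is H\"older.
\item[-] If $y$ lies in a parabolic basin, the Fatou coordinate shows that for small $U$ and some $n_0$, the sets $p^n(U)$, $n\geq n_0$, are disjoint and $p^n$ is at most $d^{n_0}$-to-one on $U$. By \eqref{eq:T}, $dd^cL+(d-1)\nu$ is a positive measure on $\pu$, so $dd^cL$ has finite mass on $F_p$. The claim follows.
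\item[-] If $y$ falls into a rotation domain, then since $y\notin B$, for small $U$ the sets $p^n(U)$ eventually avoid $\Sigma$.
\end{itemize}

Take holomorphic normalized coordinates over $U$, and fix $r$ such that $K\subset\set{\abs x\leq r-1}$. Consider the discriminant $\delta_n(z,a)=\prod_c(q_z^n(c)-a)$, where $c$ runs over the $d^n-1$ critical points of $q_z^n$. By \eqref{eq:L}, the mean of $\log\abs{\delta_n(z,a)}$ over $\set{\abs a=r}$ is
$$\sum_c\log\max(r,\abs{q_z^n(c)})=d^n\sum_{k<n}L(p^k(z))+O(d^n),$$
uniformly in $z$. Let $U'\Subset U$ be a smaller disk. Integrating against the Laplacian of a cut-off function, we see that the mean number of zeros of $\delta_n(\cdot,a)$ in $U'$ is $O(d^n)$.

The function $(z,w)\mapsto q_z^n(w)$ has at most countably many critical values. So we can choose $a_n$ with $\abs{a_n}=r$ such that $Z_n=\set{(z,w)\in U'\times\cc,\ q_z^n(w)=a_n}$ is smooth and the branched covering $Z_n\to U'$ has total ramification $O(d^n)$. By the Riemann--Hurwitz formula, $Z_n$ has total genus $O(d^n)$.

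The psh functions $d^{-n}\log\abs{q_z^n(w)-a_n}$ are locally uniformly bounded from above and converge pointwise to $g$, so $d^{-n}[Z_n]\to T$. By De Th\'elin's criterion, $T$ is laminar in every ball relatively compact in $U'\times\cc$. To conclude, we cover $\pi^{-1}(F_p\setminus B)$, up to a $\sigma_T$-null set, by countably many disjoint open subsets of such balls.
\end{proof}

We can now prove Theorem \ref{thm:structure}. Assertion (iii) is in Lemma \ref{lem:trace}. The components of $\Int K_z$ are simply connected, so (iii) and Lemma \ref{lem:laminar} show that $\one_{\mathcal L}T$ is laminar. Its disks lie in $K$, and are vertical or lie over $F_p$, so they are Fatou disks. This is (i).

A Fatou disk through a point of $J_1\cap\pi^{-1}(J_p)$ is vertical and contained in $K$, so this point is in $V$. Hence $\mathcal D\setminus\mathcal L=\mathcal D\cap\pi^{-1}(B)$. This is a Borel set: by Montel's theorem, it is locally a countable union of closed sets, corresponding to the lifts of $t\mapsto z+t^k/j$ and to the vertical disks of radius $1/j$. It is $\sigma_h$-null by Lemma \ref{lem:nodisk}, hence $\sigma_T$-null by (iii). This is (ii). \qed

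\medskip

Let us deduce the corollaries. By \eqref{eq:T}, $J_1\setminus J_2\subset V\cup\pi^{-1}(F_p)$, and $\pi^{-1}(F_p)$ is disjoint from $J_2$. By (iii), $\sigma_T(\pi^{-1}(B))=0$ if and only if $B$ has zero area. In this case $T=\one_{\mathcal L}T$ outside $J_2$, so it is laminar and quasi-laminar there. Otherwise, by (ii), $T$ is not quasi-laminar over $F_p$. It is not laminar there either, because the disks in $J_1$ over $F_p$ are Fatou disks. This proves Corollary \ref{cor:iff}. Corollary \ref{cor:base} follows from it, together with (ii) and Proposition \ref{prop:open}. \qed

\medskip

{\noindent\em Step 4: elimination of the vertical part and proof of Theorem \ref{thm:total}.}
Under (H1) we have $\mathcal L=V$. The role of (H2) is to make $V$ negligible.

\begin{lem}\label{lem:blowup}
Assume {\rm(H2)}. Let $s$ be a holomorphic section of $\pi$ over an open set $U$, and $u=g\circ s$. If $A\subset U$ is a compact set such that $u=0$ on $A$ and $\abs{dd^cu}(A)=0$, then $\nu(A)=0$.
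\end{lem}

\begin{proof}
Suppose that $\nu(A)>0$. We will magnify $s$ along $A$ to obtain a graph over $W_1$ contained in $K$. Fix a closed disk $W_0\subset W_1$ with $\nu(W_0)>0$. Let $\mathcal H_n$ be the set of inverse branches of $p^n$ on $W$, and $Y_n=\bigcup_{h\in\mathcal H_n}h(W_0)$. For $n\geq k$ we have $Y_n\subset p^{-(n-k)}(Y_k)$. So $\nu(Y_n)=d^{-n}N_n\nu(W_0)$ decreases to a limit $\kappa$, which is positive by (H2). Since $\nu$ is mixing,
$$\liminf_{n\to\infty}\nu(A\cap Y_n)\geq\nu(A)\nu(Y_k)-(\nu(Y_k)-\kappa),$$
and the right hand side tends to $\kappa\nu(A)$ as $k\to\infty$. Put $b=\kappa\nu(A)/3$. As
$$\nu(A\cap Y_n)=d^{-n}\sum_{h\in\mathcal H_n}\nu(W_0\cap h^{-1}(A)),$$
for large $n$ at least $bd^n$ branches satisfy $\nu(W_0\cap h^{-1}(A))\geq b$.

Inverse branches on a domain meeting $J_p$ form a normal family, whose limits as $n\to\infty$ are constant \cite[\S9.2]{beardon}. So for the above branches, the disjoint sets $h(W_1)$ lie in the $\e_n$-neighborhood of $A$, with $\e_n\to0$. The total $\abs{dd^cu}$-mass of these sets thus tends to $0$, and we can pick one branch $h_n$ among them so that $d^n\abs{dd^cu}(h_n(W_1))\to0$.

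Consider the section $s_n=f^n\circ s\circ h_n$ over $W_1$, and $v_n=g\circ s_n=d^nu\circ h_n$. Then $v_n\geq0$, $v_n$ vanishes on a subset of $W_0$ of $\nu$-measure at least $b$, and $\abs{dd^cv_n}(W_1)\to0$. The function $v_n$ is a difference of continuous subharmonic functions. Write $v_n=H_n+U_n$, where $U_n$ is the logarithmic potential of $dd^cv_n$ and $H_n$ is harmonic on $W_1$. Then $U_n\to0$ in $L^1(W_1)$, and also in $L^1(\nu|_{W_0})$ because $\nu$ has bounded local potentials. From $H_n\geq-U_n$ and the mean value property we get $H_n\geq-o(1)$ on compact subsets of $W_1$. On the zero set of $v_n$ we have $H_n=-U_n$, so $\min_{W_0}H_n\leq o(1)$. By Harnack's inequality $H_n\to0$ locally uniformly. Hence $v_n\to0$ in $L^1_{\rm loc}(W_1)$.

Since $v_n+G_p(z,1)$ is subharmonic, the $v_n$ are locally uniformly bounded, and so are the sections $s_n$. Any cluster value $s_\infty$ satisfies $g\circ s_\infty=0$ on $W_1$, which contradicts (H2).
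\end{proof}

Now let $f$ be as in Proposition \ref{prop:existence}. We claim that $\sigma_v=0$. Otherwise $\sigma_v(K\setminus\mathcal E)>0$ by Lemma \ref{lem:trace}. By Crofton's formula there are then a line $s$ as in Lemma \ref{lem:balayage} and a compact set $A\subset s^{-1}(K\setminus\mathcal E)$ with $\nu(A)>0$. The function $u=g\circ s$ vanishes on $A$, and $dd^cu=\eta-\one_{\set{u>0}}\nu$, where neither term charges $A$. This contradicts Lemma \ref{lem:blowup}.

By (H1) and Theorem \ref{thm:structure} (iii), we get $\sigma_T(\mathcal L)=\sigma_T(V)=\sigma_v(V)=0$. By (ii), $\sigma_T$-almost no point lies on a Fatou disk.

Next, every disk contained in $J_1$ is a Fatou disk. If not, its projection would be an open set meeting $J_p$. As $J_p$ has no isolated points, the disk would contain a graph over some open set meeting $J_p$. Along this graph $g\equiv0$, which again contradicts Lemma \ref{lem:blowup}.

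Finally, $F_p$ is non-empty, hence dense, and $z\mapsto\mu_z$ is continuous. So by \eqref{eq:T}, every point of $J_2$ is a limit of points of $\bigcup_{z\in F_p}J_z\subset J_1\setminus J_2$. The proof of Theorem \ref{thm:total} is complete. \qed

\section{Further results and comments}\label{sec:further}

\subsection{Dujardin's examples}
Let $f$ satisfy condition (A) of \cite{duj}, and let $N$ be the neighborhood of $0$ given by the main theorem of that paper. By Lemma \ref{lem:laminar}, the open set $N\setminus B$ must be empty. So for these maps too, the set of points without Fatou disks has {\em full} trace measure in $N\times\cc$. By Lemma \ref{lem:nodisk} it even has full $\mu_z$-measure for every $z\in N$.

A footnote in \cite{duj} suggests that the vertical disks subordinate to $T$ over the Siegel disk carry no mass. This is true over the whole Fatou set, for every fibered map. Indeed by Theorem \ref{thm:structure} (iii), the tangent direction of $T$ is non-vertical $\sigma_T$-almost everywhere over $F_p$.

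\subsection{Remaining questions}
For the maps of Theorem \ref{thm:total}, ``almost every point'' cannot be replaced by ``every point of $J_1$'', since the repelling graph $\gamma_\infty$ and its preimages are Fatou disks in $J_1$. We do not know whether there is an endomorphism with $J_1\neq J_2$ such that no Fatou disk at all meets $J_1$.

By Corollary \ref{cor:base}, a fibered counterexample to laminarity requires a rotation domain in the base. Our arguments use the invariant pencil throughout, and they do not decide whether the Green current of a generic endomorphism of $\pd$ is laminar outside $J_2$.

\end{document}
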